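# A short proof of the spreading speed formula for the Fisher–KPP equation with a moving patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giletti, Girardin and Matano computed the spreading speed of the Fisher–KPP equation when the growth rate is largest in a bounded patch moving at constant speed. We give a short proof of their full theorem from the maximum principle alone. We first find the exponential decay rate of the solution on the patch, and then use it as a boundary condition for the region behind the patch. There a single dichotomy treats locked, nonlocally pulled and locally pulled fronts together.

## 1. Introduction

### The theorem

Let $a,L,M,r_1,r_2,r_3$ be positive, with $r_2>\rho:=\max(r_1,r_3)$. Put

$$
r(t,x)=m(x-at),\qquad m=r_1\mathbf 1_{(-\infty,0)}+r_2\mathbf 1_{[0,L)}+r_3\mathbf 1_{[L,\infty)} .
$$

Let $u$ solve

$$
u_t=u_{xx}+f(t,x,u)\quad(t>0,\ x\in\mathbb R),\qquad u(0,\cdot)=u_0,
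$$

where $u_0$ is continuous, compactly supported, nonnegative and not identically zero. As in [GGM], $f$ is bounded in $(t,x)$, is $C^2$ in $u$, is negative for $u>1$, and satisfies

$$
r(t,x)u-Mu^2\le f(t,x,u)\le r(t,x)u\qquad(u\ge0).\tag{1}
$$

The minimal and maximal spreading speeds are

$$
\underline c=\sup\Big\{c\ge0:\liminf_{t\to\infty}\inf_{0\le x\le ct}u>0\Big\},\qquad
\overline c=\inf\Big\{c\ge0:\lim_{t\to\infty}\sup_{x\ge ct}u=0\Big\}.
$$

Clearly $\underline c\le\overline c$. Define the critical length

$$
\underline L=\frac1{\sqrt{r_2-\rho}}\arctan\sqrt{\frac{|r_1-r_3|}{r_2-\rho}} .
$$

**Theorem 1** ([GGM, Theorem 2.1]). *If $L>\underline L$, the equation*

$$
\cot\big(L\sqrt{r_2-s}\big)=\frac{r_2-s-\sqrt{(s-r_1)(s-r_3)}}{\sqrt{r_2-s}\,\big(\sqrt{s-r_1}+\sqrt{s-r_3}\big)}\tag{2}
$$

*has exactly one solution $s=\Lambda$ with $\max(\rho,\,r_2-\pi^2/L^2)<s<r_2$. If $L\le\underline L$, put $\Lambda=\rho$. In both cases let $\mu=a/2-\sqrt{\Lambda-r_1}$. Then*

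$$
\underline c=\overline c=
\begin{cases}
2\sqrt{r_3}&\text{if }a<2\sqrt{r_3},\\
a&\text{if }2\sqrt{r_3}\le a\le2\sqrt\Lambda,\\
\mu+r_1/\mu&\text{if }2\sqrt\Lambda<a<2\sqrt{r_1}+2\sqrt{\Lambda-r_1},\\
2\sqrt{r_1}&\text{if }a\ge2\sqrt{r_1}+2\sqrt{\Lambda-r_1}.
\end{cases}\tag{3}
$$

In the notation of [GGM], $a=c_A$, $\Lambda=-\lambda_1$ and $\mu+r_1/\mu=F(c_A)$. The second regime is called *locking* and the third *nonlocal pulling*. These phenomena go back to Holzer and Scheel [HS] and Girardin and Lam [GL].

### Previous proofs

I know of two proofs of (3).

1. **Giletti, Girardin and Matano [GGM]** build global super- and subsolutions by gluing. Their subsolution has five pieces and seven parameters besides its speed and amplitude. Two pieces meet along an unknown curve, which is constructed with the implicit function theorem and along which a corner condition is checked. This gives the lower bound for one range of $a$. For the other ranges they quote the single-transition theorem of Lam and Yu [LY]. They also use the generalized principal eigenvalue theory of Berestycki and Rossi [BR].

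2. **Lam, Nadin and Yu [LNY]** independently obtained the formula for positive continuous profiles with limits at $\pm\infty$. They also treat bounded profiles and several shifting speeds. They pass to a Hamilton–Jacobi equation with a junction condition, using half-relaxed limits and a comparison theorem for flux-limited viscosity solutions.

See [LWY] for a recent survey. The recent paper of Jin and Wang [JW] allows time-periodic limits. It also uses gluing, and it requires the growth rate to lie between its two limits, which excludes the patch.

### What is new

The theorem is known, and the contribution is the proof in Sections 2–6. It uses no earlier spreading theorem, no principal eigenvalue theory and no viscosity solutions. There are three simplifications.

- **Successive comparisons replace gluing.** We estimate $u$ on the patch and then use that estimate as boundary data. Every comparison function is explicit and $C^1$ on its domain. There is no interface to construct and no corner condition.
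- **One dichotomy covers the last three regimes.** For each $c<a$, either an exponential moving at speed $c$ is an upper barrier, or a single monotone profile moving at speed $c$ is a lower barrier (Proposition 5). This yields the min–max formula (9), and (3) follows by evaluating it.
- **One explicit function handles the eigenvalue problem.** Solving (2) for $L$ makes the existence and uniqueness of $\Lambda$ evident. Subtracting a small constant from the eigenfunction replaces the approximation by Dirichlet problems.

Section 7, which is not needed for Theorem 1, shows that the same proof covers general profiles.

Several ingredients are borrowed. The ansatz (4) and the moving sine arch are classical. The square-well eigenfunction and the decaying bump carried by the patch both appear in [GGM]. The number $\Lambda-a^2/4$ is the flux limiter of [LNY]. Liu, Liu and Lam [LLL] used a decay rate along a ray as boundary data for competition systems, and Lam and Wu [LW] use a growing domain for a single moving jump. Writing a barrier as $e^{-H}$ comes from geometric optics [ES].

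## 2. Comparison

Write $P=\partial_t-\partial_{xx}$. We write $g\lesssim h$ if $g\le Ch$ for a constant $C>0$ independent of $t$ and $x$. Upper bounds on $u$ are asserted for $t\ge0$, and lower bounds for $t\ge1$.

A *region* is a set $D=\{t>t_0,\ X_-(t)<x<X_+(t)\}$, where each of $X_\pm$ is affine or infinite. Its *base* is the part of its boundary at $t=t_0$. Its *sides* are the rays $x=X_\pm(t)$, $t\ge t_0$, for finite $X_\pm$.

Since $r$ is discontinuous, solutions are taken in the usual strong sense. They are continuous up to the boundary, their derivatives $\partial_t,\partial_{xx}$ are locally in $L^2$, and differential inequalities hold almost everywhere. We use only two standard facts (see [Li]).

- The solution $u$ is bounded, and it is positive for $t>0$.
- *Maximum principle.* If $z$ is bounded above, $Pz\le bz$ in a region $D$ with $b$ bounded, and $z\le0$ on the base and sides, then $z\le0$ in $D$.

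**Lemma 2.** *Let $D$ be a region, and let $w\in C^1(\overline D)$ have locally Lipschitz derivatives.*

*(a) Let $t_0=0$. If $w>0$ on $\overline D$, $Pw\ge rw$, and $u\lesssim w$ on the sides, then $u\lesssim w$ on $\overline D$.*

*(b) Let $t_0=1$ and let both $X_\pm$ be finite. If $w\ge0$ is bounded, $Pw\le(r-\delta)w$ for some $\delta>0$, and $u\gtrsim w$ on the sides, then $u\gtrsim w$ on $\overline D$.*

*Proof.* (a) Since $u_0$ has compact support, $z=u-Cw$ is nonpositive on the base and sides for large $C$. It is bounded above, and $Pz\le rz$ by (1). Hence $z\le0$.

(b) The base is compact and $u(1,\cdot)>0$. So for small $\varepsilon>0$, the function $z=\varepsilon w-u$ is nonpositive on the base and sides, and $M\varepsilon w\le\delta$ in $D$. Then $P(\varepsilon w)\le r\varepsilon w-M(\varepsilon w)^2$, and (1) gives $Pz\le\big(r-M(\varepsilon w+u)\big)z$. Hence $z\le0$. ∎

We will also use the following identity, valid where $\psi>0$:

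$$
w=e^{-\gamma t-vy/2}\,\psi(y),\quad y=x-vt
\qquad\Longrightarrow\qquad
Pw=\Big(\frac{v^2}4-\gamma-\frac{\psi''}{\psi}\Big)w.\tag{4}
$$

A *bump* on a bounded open interval $I$ is a function $\psi\in C^{1,1}(\overline I)$ that is positive in $I$ and zero at its endpoints. The *sine arch* on $I$ is a bump with $\psi''=-(\pi/|I|)^2\psi$.

## 3. The number $\Lambda$

**Lemma 3.** *The number $\Lambda$ in Theorem 1 is well defined, and it has the following properties.*

*(a) There is a positive $\varphi\in C^{1,1}_{\rm loc}(\mathbb R)$, bounded on $[0,\infty)$, with $\varphi''+m\varphi\le\Lambda\varphi$.*

*(b) For each $\ell<\Lambda$ there is a bump $\psi$, on an interval containing $L/2$, with $\psi''+m\psi\ge\ell\psi$.*

*Proof.* For $\rho\le s<r_2$ and $i=1,3$, put

$$
\omega=\sqrt{r_2-s},\qquad k_i=\sqrt{s-r_i},\qquad\theta_i=\arctan\frac{k_i}\omega,\qquad W(s)=\frac{\theta_1+\theta_3}\omega .
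$$

As $s$ increases, $\omega$ decreases to $0$ and the $\theta_i$ increase. So $W$ increases strictly and continuously from $W(\rho)=\underline L$ to $+\infty$.

For $s>\rho$ we have $0<\theta_1+\theta_3<\pi$, and the right side of (2) is

$$
\frac{\omega^2-k_1k_3}{\omega(k_1+k_3)}=\cot(\theta_1+\theta_3).
$$

The constraint $s>r_2-\pi^2/L^2$ means $L\omega<\pi$. Thus (2) with its constraints is equivalent to $s\in(\rho,r_2)$ and $W(s)=L$. So $\Lambda$ is well defined, and in all cases

$$
W(\Lambda)=L':=\max(L,\underline L).
$$

(a) Take $s=\Lambda$ and set

$$
\varphi(y)=\begin{cases}
e^{k_1y}\cos\theta_1,&y\le0,\\
\cos(\omega y-\theta_1),&0\le y\le L',\\
e^{-k_3(y-L')}\cos\theta_3,&y\ge L'.
\end{cases}
$$

Since $\omega L'-\theta_1=\theta_3$ and $\omega\tan\theta_i=k_i$, this function is $C^1$ and $0<\varphi\le1$. Outside $[L,L']$ it satisfies $\varphi''+m\varphi=\Lambda\varphi$. On $(L,L')$ it satisfies $\varphi''+m\varphi=(\Lambda-r_2+r_3)\varphi\le\Lambda\varphi$.

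(b) If $L\le\underline L$, then $m\ge\rho=\Lambda$ on one of the half-lines $(-\infty,L)$ and $(0,\infty)$. Take the sine arch on a long subinterval containing $L/2$.

If $L>\underline L$, then $L'=L$ and $\varphi(\pm\infty)=0$. For small $\eta>0$, the function $\psi=\varphi-\eta$ is a bump on an interval containing $[0,L]$, and

$$
\psi''+(m-\ell)\psi=(\Lambda-\ell)\psi+(\Lambda-m)\eta .
$$

Outside $[0,L]$ both terms on the right are nonnegative. On $[0,L]$ their sum tends uniformly to $(\Lambda-\ell)\varphi>0$ as $\eta\to0$. So any small $\eta$ works. ∎

## 4. The solution along rays

The patch affects the speed only through the number

$$
\beta=\max\big(a^2/4-\Lambda,\ 0\big).
$$

The first two estimates below say that $\beta$ is the decay rate of $u$ at the centre of the patch.

**Lemma 4.** *The following estimates hold:*

$$
u(t,x)\lesssim e^{-\beta t}\quad\text{for }x\ge at,\tag{5}
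$$

$$
u(t,at+L/2)\gtrsim e^{-\gamma t}\quad\text{for each }\gamma>\beta,\tag{6}
$$

$$
u(t,0)\gtrsim1.\tag{7}
$$

*Moreover, if $a<v<2\sqrt{r_3}$, then $u(t,vt+2L)\gtrsim1$.*

*Proof.* If $\beta=0$, then (5) holds because $u$ is bounded. If $\beta>0$, let $w=e^{-\beta t-ay/2}\varphi(y)$ with $y=x-at$. By (4) and Lemma 3(a), $Pw=(\Lambda-\varphi''/\varphi)w\ge rw$. Lemma 2(a) on the whole line gives $u\lesssim w$, and (5) follows.

For the lower bounds, suppose that a bump $\psi$ on $I$ and numbers $v,\ell,\gamma$ satisfy

$$
\psi''(y)+r(t,vt+y)\psi(y)\ge\ell\psi(y)\quad(t\ge1,\ y\in I),\qquad\gamma\ge0,\qquad\gamma>v^2/4-\ell .
$$

On the strip $\{t>1,\ x-vt\in I\}$, the function $w$ in (4) is bounded and vanishes on the sides. It satisfies $Pw\le(r-\delta)w$ with $\delta=\gamma+\ell-v^2/4>0$. By Lemma 2(b), $u(t,vt+y)\gtrsim e^{-\gamma t}$ for each fixed $y\in I$. We apply this three times.

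- For (6), take $v=a$ and the bump of Lemma 3(b), with $\ell$ so close to $\Lambda$ that $\gamma>a^2/4-\ell$.
- For (7), take $v=\gamma=0$ and the sine arch on an interval $I\ni0$ so long that $\ell=\inf m-(\pi/|I|)^2>0$.
- For the last claim, take $\gamma=0$ and the sine arch on $I=(L,R)$. On this strip $r=r_3$. Choose $R>2L$ so large that $\ell=r_3-(\pi/|I|)^2>v^2/4$. ∎

## 5. The dichotomy behind the patch

**Proposition 5.** *Let $0<c<a$.*

*(a) If some $p>0$ satisfies*

$$
p(c-p)\ge r_1\qquad\text{and}\qquad p(a-c)\le\beta,\tag{8}
$$

*then $\overline c\le c$.*

*(b) If no $p>0$ satisfies (8), then $\underline c\ge c$.*

*Proof.* (a) Let $w=e^{-p(x-ct)}$ in the region $x<at$, where $r=r_1$. Then $Pw=p(c-p)w\ge rw$. On the side $x=at$, (8) and (5) give $w\ge e^{-\beta t}\gtrsim u$. By Lemma 2(a), $u\lesssim w$ for $x\le at$. Together with (5), this gives

$$
u(t,x)\lesssim e^{-p(x-ct)}+e^{-\beta t}\qquad(x\in\mathbb R).
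$$

Since (8) forces $\beta>0$, we obtain $\overline c\le c$.

(b) By assumption, $p(c-p)<r_1$ for $0\le p\le\beta/(a-c)$. By continuity and compactness there are $q>\beta/(a-c)$ and $\delta>0$ such that

$$
p(c-p)\le r_1-2\delta\qquad\text{for }0\le p\le q.
$$

We use a profile whose decay rate rises slowly from $0$ to $q$:

$$
w=e^{-H(x-ct)},\qquad H(z)=\int_0^zh,\qquad h(z)=\min\big(q,\ \delta\max(z,0)\big).
$$

Then $0<w\le1$, $w=1$ for $x\le ct$, and $w\lesssim e^{-q(x-ct)}$. Since $0\le h\le q$ and $h'\le\delta$,

$$
Pw=\big(h(c-h)+h'\big)w\le(r_1-\delta)w .
$$

Consider the region $\{t>1,\ 0<x<at+L/2\}$, where $r\ge r_1$. On its left side, $u\gtrsim1=w$ by (7). On its right side, $u\gtrsim e^{-q(a-c)t}\gtrsim w$ by (6), because $q(a-c)>\beta$. Lemma 2(b) gives $u\gtrsim w$ throughout. In particular $u\gtrsim1$ for $0\le x\le ct$, so $\underline c\ge c$. ∎

## 6. Proof of Theorem 1

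**A general upper bound.** Let $V=\max(a,2\sqrt{r_3})$ and $w=e^{-\sqrt{r_3}(x-Vt)}$. In the region $x>Vt+L$ we have $r=r_3$, so $Pw=(V\sqrt{r_3}-r_3)w\ge rw$. On the side, $w$ is constant and $u$ is bounded. Lemma 2(a) gives $u\lesssim w$ in this region, so $\overline c\le V$.

**The case $a<2\sqrt{r_3}$.** Let $a<v<2\sqrt{r_3}$. By Lemma 4, $u\gtrsim1$ on the rays $x=0$ and $x=vt+2L$. Lemma 2(b) with $w=1$ gives $u\gtrsim1$ between them, so $\underline c\ge v$. Letting $v\uparrow2\sqrt{r_3}=V$ proves the first line of (3).

**The case $a\ge2\sqrt{r_3}$.** Now $\overline c\le V=a$. Condition (8) says that $c\ge\max(p+r_1/p,\ a-\beta/p)$. Put

$$
c^*=\min\left\{a,\ \inf_{p>0}\,\max\Big(p+\frac{r_1}p,\ a-\frac\beta p\Big)\right\}.\tag{9}
$$

Proposition 5(a) applies to every $c\in(c^*,a)$, and Proposition 5(b) applies to every $c\in(0,c^*)$. Hence $\overline c\le c^*\le\underline c$, and the three numbers are equal.

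It remains to evaluate (9). If $a\le2\sqrt\Lambda$, then $\beta=0$ and $c^*=a$. This is the second line of (3).

If $a>2\sqrt\Lambda$, then $\beta=a^2/4-\Lambda>0$ and $\mu>0$. The difference

$$
\Big(p+\frac{r_1}p\Big)-\Big(a-\frac\beta p\Big)=\frac{(a/2-p)^2-(\Lambda-r_1)}p
$$

is nonnegative on $(0,\mu]$ and vanishes at $\mu$.

- Suppose $\mu<\sqrt{r_1}$. Then $p+r_1/p$ decreases on $(0,\mu]$, while $a-\beta/p$ increases on $[\mu,\infty)$. So the infimum is attained at $\mu$ and equals $\mu+r_1/\mu=a-\beta/\mu<a$. This is the third line of (3).
- Suppose $\mu\ge\sqrt{r_1}$. The maximum in (9) is always at least $2\sqrt{r_1}$, and it equals $2\sqrt{r_1}<a$ at $p=\sqrt{r_1}$. This is the fourth line.

The proof of Theorem 1 is complete. ∎

## 7. General profiles

The argument does not depend on the shape of the patch. For $a>0$ it also gives the single-speed formula of [LNY], which was conjectured in [GGM, Section 4.2].

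**Theorem 6.** *Let $a>0$. Replace $m$ by any bounded measurable function with $\inf m>0$ and with limits $r_1$ at $-\infty$ and $r_3$ at $+\infty$. Then (3) holds with*

$$
\Lambda=\sup_{\psi\in H^1(\mathbb R)\setminus\{0\}}\frac{\int(m\psi^2-\psi'^2)}{\int\psi^2}.
$$

*Proof.* Testing with long sine arches far to the left or right shows that $\Lambda\ge\max(r_1,r_3)$.

First suppose that $m$ is constant on each side of some interval $[-K,K]$. Bounds on the speeds in the variable $x+3K$ imply the same bounds in the variable $x$. So, with $L=4K$, we may assume that $m=r_1$ on $(-\infty,L/2)$ and $m=r_3$ on $(L,\infty)$. Sections 4–6 then apply word for word once we check properties (a) and (b) of Lemma 3.

For (b), take the first Dirichlet eigenfunction of $d^2/dy^2+m$ on $(-R,R)$. Its eigenvalue is the maximum of the quotient over $H_0^1(-R,R)$. This tends to $\Lambda$ as $R\to\infty$, because compactly supported functions are dense in $H^1(\mathbb R)$.

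For (a), let $s\ge\Lambda$, and let $\varphi_s$ be the solution of $\varphi''+m\varphi=s\varphi$ that equals $e^{-\sqrt{s-r_3}\,y}$ for $y\ge L$. If $s>\Lambda$ and $\varphi_s(y_0)=0$, then $\varphi_s\mathbf 1_{(y_0,\infty)}$ lies in $H^1$ and has quotient $s$, which is impossible. So $\varphi_s>0$ for $s>\Lambda$, and $\varphi_\Lambda\ge0$ by continuous dependence on $s$. A zero of $\varphi_\Lambda$ would be a double zero and would force $\varphi_\Lambda\equiv0$. Hence $\varphi=\varphi_\Lambda$ satisfies (a).

For general $m$, fix a small $\varepsilon>0$. Define $m^\pm$ to equal $m$ on $[-K,K]$, $r_1\pm\varepsilon$ on $(-\infty,-K)$, and $r_3\pm\varepsilon$ on $(K,\infty)$. For large $K$ we have $m^-\le m\le m^+$ and $|m^\pm-m|\le2\varepsilon$.

Our upper bound on $\overline c$ used only the right inequality in (1), which holds with $m^+$. Our lower bound on $\underline c$ used only the left inequality, which holds with $m^-$. Passing from $m$ to $m^\pm$ changes each of $r_1,r_3,\Lambda$ by at most $2\varepsilon$. The right side of (3) is continuous in these parameters, because adjacent branches agree where they meet. Letting $\varepsilon\to0$ finishes the proof. ∎
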